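\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\lev}{\mathcal N}
\newcommand{\Eis}{\mathcal E}
\newcommand{\tp}{{}^t}

\begin{document}

\title[Eisenstein series and Pl\"ucker coordinates]
{Hecke eigenvalues of degree 2 Siegel Eisenstein series via Pl\"ucker coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walling's theorem that the space of degree 2 Siegel Eisenstein series of square-free level and arbitrary character has a basis of eigenforms for all the Hecke operators, with explicit eigenvalues. In Pl\"ucker coordinates, the matrix of each operator can be read from the images of three vectors. We also recover the explicit eigenbasis and the Hecke relations.
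\end{abstract}

\maketitle

\section{Introduction}

Eisenstein series are among the few modular forms whose Hecke eigenvalues can be written in closed form. In degree 1 these eigenvalues are visible in the Fourier expansions. In higher degree the expansions are much harder to obtain, so it is natural to work with the defining series. For degree 2, square-free level $\lev$ and arbitrary character, Walling \cite[Theorem 3.11]{W1} did this: she diagonalised $T(p)$ and $T_1(p^2)$ simultaneously for all primes $p$, including those dividing $\lev$, and found the eigenvalues. Her proof counts, for each coprime symmetric pair, the pairs that the Hecke matrices carry to it. Restoring coprimality takes row operations, and these lead to a long list of cases. She extended the method to arbitrary degree in \cite{W2}. Parts of the theorem have since been proved in other ways. Dickson \cite{D2} treats the primes not dividing $\lev$ by intertwining Hecke operators with Siegel lowering operators. Gunji \cite[\S2]{G} treats $T(q)$ in any degree, for odd prime level $q$ and real character, by passing to the adeles and decomposing $q$-adic symplectic matrices.

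Here we obtain the whole theorem from one formula (Lemma 3.2), which covers both operators, all characters and all primes, including 2. We replace a symmetric pair by the vector of its $2\times2$ minors. The Hecke matrices act linearly on this vector, and restoring coprimality amounts to dividing it by a power of $p$. The cusp and the character value are then read from the first non-zero component modulo each prime dividing $\lev$. Thus we need no row operations and no classification of quadratic forms over finite fields. Primes not dividing $\lev$ take one line (Proposition 3.3), and primes dividing $\lev$ take one table (Proposition 3.4). From these we deduce Walling's theorem (Theorem 3.5), and also her Hecke relations (Theorem 3.6). We quote only the standard facts on cusps, Eisenstein series and coset representatives stated in \S2.

The idea of moving a Hecke operator onto the coefficients of the series and evaluating at one point per cusp is familiar from induced representations. It is the method of \cite{G}, the closest antecedent of our argument. The use of triangular matrices in the last step follows \cite{W1}, \cite{W2}. The coordinates are the classical ones relating $Sp_2$ to $SO(3,2)$; see \cite{M} for their use with Fourier coefficients of Eisenstein series, and \cite{KSR} for Hecke operators on orthogonal Eisenstein series.

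\section{Preliminaries}

Fix $k\ge4$, a square-free $\lev\in\Z_+$, and a character $\chi$ modulo $\lev$ with $\chi(-1)=(-1)^k$. For $Q|\lev$, let $\chi_Q$ be the component of $\chi$ modulo $Q$. The letters $p,q$ denote primes. For a rational $4\times 4$ symplectic similitude $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with multiplier $\mu(g)>0$, put
$$(f|g)(\tau)=\mu(g)^k\det(C\tau+D)^{-k}f\big((A\tau+B)(C\tau+D)^{-1}\big).$$
The group $\Gamma=\Gamma_0(\lev)\subset Sp_2(\Z)$ is defined by $C\equiv0\ (\lev)$, and on it we write $\chi(\gamma)=\chi(\det D)$.

By a \emph{pair} we mean a rational $2\times4$ matrix $x=(M\ N)$ of rank 2 with $M\,\tp N$ symmetric. It is \emph{coprime} if it is integral and has rank 2 modulo every prime. Each class $GL_2(\Q)x$ contains exactly one $GL_2(\Z)$-class of coprime pairs. A \emph{partition} is a triple $\rho=(\lev_0,\lev_1,\lev_2)$ with $\lev_0\lev_1\lev_2=\lev$; we write $\rho(q)=i$ when $q|\lev_i$. A coprime pair has \emph{type} $\rho$ if $\rank_qM=\rho(q)$ for all $q|\lev$, where $\rank_q$ is the rank modulo $q$. The classification of 0-dimensional cusps says that the coprime pairs of a given type form a single orbit $GL_2(\Z)\,x\,\Gamma$ (see \cite[Proposition 3.5]{W2}).

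Put $P_0=0$, $P_1=\diag(1,0)$, $P_2=I$, and choose an integral diagonal $M_\rho$ congruent to $P_{\rho(q)}$ modulo each $q|\lev$. Call $\rho$ \emph{admissible} if $\chi_{\lev_1}^2=1$. The admissible partitions are those that carry an Eisenstein series, namely
$$\E_\rho(\tau)=\sum\overline\chi(\gamma)\det(M\tau+N)^{-k},$$
with one term $(M\ N)=(M_\rho\ I)\gamma$, $\gamma\in\Gamma$, for each $GL_2(\Z)$-class of type $\rho$. These series converge absolutely and are linearly independent, and their span is the space $\Eis_k^{(2)}(\lev,\chi)$ of Siegel Eisenstein series (see \cite[\S3]{W2}).

We normalise the Hecke operators as in \cite{W1}. For $T=T(p)$ take $\delta=\diag(p,p,1,1)$, and for $T=T_1(p^2)$ take $\delta=\diag(p,1,p^{-1},1)$. So $\mu=\mu(\delta)$ is $p$ or $1$, respectively. Then
$$f|T=p^{k-3}\sum_{\gamma\in(\delta\Gamma\delta^{-1}\cap\Gamma)\backslash\Gamma}\overline\chi(\gamma)\,f|\delta^{-1}\gamma .$$
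With the usual block triangular coset representatives \cite[Propositions 2.1 and 3.1]{HW}, this becomes
\begin{equation}\label{hecke}
f|T=p^{k-3}\sum_h\chi(p^j)\,f|h^{-1},\qquad
h=\begin{pmatrix}G\\&\tp G^{-1}\end{pmatrix}
\begin{pmatrix}I&Y\\&I\end{pmatrix}
\begin{pmatrix}X\\&\mu X^{-1}\end{pmatrix}.
\end{equation}
Here $G\in SL_2(\Z)$, the matrices $X$ and $Y=\left(\begin{smallmatrix}y_1&y_2\\y_2&y_3\end{smallmatrix}\right)$ have entries in $\Z[1/p]$, and $\det X=\mu p^{1-j}$ with $j\in\{0,1,2\}$. When $p\nmid\lev$, we need only the number $n_j$ of terms with a given $j$:
$$(n_0,n_1,n_2)=\begin{cases}(p^3,\ p^2+p,\ 1)&\text{for $T(p)$,}\\
(p^4+p^3,\ p^2-1,\ p+1)&\text{for $T_1(p^2)$.}\end{cases}$$
When $p|\lev$, only the terms with $j=0$ occur, and they are as follows.
\begin{itemize}
\item For $T(p)$: $X=pI$, $G=I$, and $0\le y_1,y_2,y_3<p$.
\item For $T_1(p^2)$: $X=\diag(p,1)$; $G=I$ or $G=\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$ with $0\le t<p$; and $0\le y_1<p^2$, $0\le y_2<p$, $y_3=0$.
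\end{itemize}

\section{Action of Hecke operators in Pl\"ucker coordinates}

Let $M^*$ denote the adjugate of a $2\times2$ matrix $M$. For a pair $x=(M\ N)$, set
$$v(x)=(a,S,d)=(\det M,\ M^*N,\ \det N).$$
The symmetry of $M\,\tp N$ is equivalent to that of $S$. Thus $v(x)$ lies in $\Q^5$, and we also write it as $(a;s_1,s_2,s_3;d)$, where $S=\left(\begin{smallmatrix}s_1&s_2\\s_2&s_3\end{smallmatrix}\right)$. We have $v(Hx)=\det H\cdot v(x)$ for $H\in GL_2(\Q)$. For a similitude $g=\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$ we have $xg=(MA\ \ MB+ND)$, so $v(xg)=v(x)g$, where
\begin{equation}\label{action}
(a,S,d)g=\big(a\det A,\ \ A^*(aB+SD),\ \ a\det B+\tr(B^*SD)+d\det D\big).
\end{equation}

If $x$ is coprime, then $(aI\ \ S)=M^*x$ has the same rank modulo $q$ as $M^*$. Hence $v(x)$ satisfies the congruence conditions modulo $q$ in the middle column below; in particular, $v(x)$ is primitive.
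$$\begin{array}{c|l|c}
i=\rank_qM&\text{condition on }(a,S,d)&\psi_{q,i}(a,S,d)\\ \hline
2&a\not\equiv0&\chi_q(a)\\
1&a\equiv0,\ S\equiv s\,u\,\tp u\not\equiv0&\chi_q(s)\\
0&a\equiv0,\ S\equiv0,\ d\not\equiv0&\overline\chi_q(d)
\end{array}$$
Here $s$ is a scalar and $u$ is a column vector. For $q|\lev$, the last column defines a function $\psi_{q,i}$ on $\F_q^5$, taken to be 0 where the condition fails. Since $s$ is determined up to squares, we define $\psi_{q,1}$ only when $\chi_q^2=1$.

\begin{lem}
Let $g=\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$ be a similitude over $\F_q$, and let $c\in\F_q^\times$. Then $\psi_{q,i}(c\,vg)$ is $\psi_{q,i}(v)$ times
$$\overline\chi_q(c\det D),\qquad\chi_q(c\,\mu(g)\det A),\qquad\chi_q(c\det A)$$
for $i=0,1,2$, respectively.
\end{lem}

\begin{proof}
By \eqref{action}, $g$ multiplies $a$ by $\det A$. If $a=0$, it sends $S$ to $A^*SD=\mu(g)^{-1}\det A\cdot\tp DSD$. If also $S=0$, it multiplies $d$ by $\det D$.
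\end{proof}

For admissible $\rho$, define a function on pairs by
$$\phi_\rho(x)=c^k\prod_{q|\lev}\psi_{q,\rho(q)}(w),\qquad\text{where $v(x)=cw$, $c\in\Q^\times$, $w\in\Z^5$ primitive.}$$
The sign of $w$ does not matter, as $\chi(-1)=(-1)^k$. By Lemma 3.1, $\phi=\phi_\rho$ satisfies
\begin{equation}\label{equiv}
\phi(Hx\gamma)=(\det H)^k\,\overline\chi(\gamma)\,\phi(x)\qquad(H\in GL_2(\Q),\ \gamma\in\Gamma).
\end{equation}
It is 1 at $(M_\rho\ I)$ and 0 at coprime pairs of any other type. Therefore
$$\E_\rho=\E(\phi_\rho),\quad\text{where}\quad
\E(\phi)(\tau)=\sum_{x=(M\ N)\bmod GL_2(\Q)}\phi(x)\det(M\tau+N)^{-k}.$$
Define a right action by $(\phi|g)(x)=\mu(g)^k\phi(xg^{-1})$. Reindexing the sum shows that $\E(\phi)|g=\E(\phi|g)$. So $\E_\rho|T=\E(\phi_\rho|T)$, with $\phi_\rho|T$ given by the formulas of \S2. Being a $\overline\chi$-weighted sum over a full set of cosets, $\phi_\rho|T$ again satisfies \eqref{equiv}. It is therefore determined by its value at one coprime pair of each type.

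We choose these pairs as follows. Fix $p$ and a large integer $\ell$. Given a partition $\sigma$, put $\sigma(p)=0$ if $p\nmid\lev$, and take an integral diagonal $M$ with $M\equiv P_{\sigma(q)}\ (q^\ell)$ for all $q|p\lev$. Then $x_\sigma=(M\ \ I-M)$ is a coprime pair of type $\sigma$, and $v(x_\sigma)\equiv e_{\sigma(q)}\ (q^\ell)$, where
$$e_0=(0;0,0,0;1),\qquad e_1=(0;0,0,1;0),\qquad e_2=(1;0,0,0;0).$$
So $\phi_\rho(x_\sigma)$ is 1 if $\sigma=\rho$, and 0 otherwise.

Now fix an admissible $\rho=(\lev_0,\lev_1,\lev_2)$, and set
$$\omega_i=\prod_{q|\lev_i,\ q\ne p}\chi_q(p),\qquad
z=\omega_0\omega_1\overline\omega_2\,p^k,\qquad
\eta=\begin{cases}\omega_1\omega_2^2&\text{if $T=T(p)$,}\\ \omega_2^2&\text{if $T=T_1(p^2)$.}\end{cases}$$
Note that $\omega_1^2=1$. For $m\in\Z$ and $w\in\Z^5$ not divisible by $p$, put
$$F(p^mw)=\begin{cases}z^m&\text{if $p\nmid\lev$,}\\ z^m\psi_{p,\rho(p)}(w)&\text{if $p|\lev$.}\end{cases}$$
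For $h$ as in \eqref{hecke}, write $v^h=(p/\mu)\,vh$.

\begin{lem}
If $\sigma(q)=\rho(q)$ for all $q|\lev$ with $q\ne p$, then
$$(\phi_\rho|T)(x_\sigma)=\eta\,p^{-3}\sum_hF\big(e_{\sigma(p)}^h\big).$$
For all other $\sigma$, $(\phi_\rho|T)(x_\sigma)=0$.
\end{lem}

\begin{proof}
Let $v=v(x_\sigma)$. Each $h$ acts invertibly on $\Z[1/p]^5$, so $v^h=p^mw$ with $w$ primitive. The corresponding term of \eqref{hecke} is
$$p^{k-3}\chi(p^j)\mu^{-k}\phi_\rho(x_\sigma h)=p^{-3}\chi(p^j)\,p^{mk}\prod_{q|\lev}\psi_{q,\rho(q)}(w).$$
We have $w=c\,vh$ with $c=p^{1-m}/\mu$, and the diagonal blocks of $h$ satisfy $c\det A=p^{2-j-m}$ and $c\det D=p^{j-m}$. So Lemma 3.1 gives
$$\prod_{q\ne p}\psi_{q,\rho(q)}(w)=\eta\,\omega_0^{m-j}(\omega_1\omega_2)^{-j-m}\prod_{q\ne p}\psi_{q,\rho(q)}(v).$$
Also $\chi(p^j)=(\omega_0\omega_1\omega_2)^j$, since $j=0$ when $p|\lev$. Hence the term equals
$$\eta\,p^{-3}F(v^h)\prod_{q\ne p}\psi_{q,\rho(q)}(v).$$
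The product is 1 if $\sigma$ and $\rho$ agree away from $p$, and 0 otherwise. Finally, $F$ is $p$-adically locally constant on non-zero vectors, and there are finitely many $h$. So for large $\ell$ we have $F(v^h)=F(e_{\sigma(p)}^h)$ for every $h$.
\end{proof}

\begin{prop}
If $p\nmid\lev$, then $\E_\rho|T=\eta\,p^{-3}(n_0+n_1z+n_2z^2)\,\E_\rho$.
\end{prop}

\begin{proof}
By \eqref{action}, $e_0^h=p^je_0$. Now apply Lemma 3.2.
\end{proof}

Next suppose $p|\lev$. Let $\rho_r$ be the partition obtained from $\rho$ by moving $p$ into the $r$th part. Put
$$\alpha=\sum_{s=1}^{p-1}\chi_p(s),\qquad\beta=\sum_{s=1}^{p-1}\chi_p(-s^2).$$
Thus $\alpha=p-1$ if $\chi_p=1$, and $\beta=\chi_p(-1)(p-1)$ if $\chi_p^2=1$; each is 0 otherwise. With rows and columns numbered $0,1,2$, set
\begin{align*}
U&=\begin{pmatrix}p^3&p^2\alpha&p(p-1)\alpha+p\beta\\0&p^2z&(p+1)\alpha z\\0&0&z^2\end{pmatrix},\\
W&=\begin{pmatrix}(p+1)p^3&p(p+z)\alpha&(p+1)p\beta\\0&p^4+pz^2&(p+1)(p^2+z)\alpha\\0&0&(p+1)z^2\end{pmatrix}.
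\end{align*}

\begin{prop}
If $p|\lev_i$, then
$$\E_\rho|T(p)=\omega_1\omega_2^2\,p^{-3}\sum_rU_{ir}\E_{\rho_r},\qquad
\E_\rho|T_1(p^2)=\omega_2^2\,p^{-3}\sum_rW_{ir}\E_{\rho_r},$$
the sums being over those $r$ for which $\rho_r$ is admissible.
\end{prop}

\begin{proof}
By \eqref{action}, the first two factors of $h$ send $(a,S,d)$ to
$$(a,\ G^{-1}S\,\tp G^{-1},\ d)\quad\text{and}\quad(a,\ S+aY,\ d+\tr(Y^*S)+a\det Y),$$
respectively. The third factor, together with the scalar $p/\mu$, multiplies the five coordinates by $(p^2;p,p,p;1)$ for $T(p)$, and by $(p^2;1,p,p^2;1)$ for $T_1(p^2)$. This gives the vectors $e_r^h$ in the following table. In each line, after the largest power of $p$ is removed, the vector meets the condition defining $\psi_{p,i}$ for just one $i$. We list that $i$, and the sum of $F(e_r^h)$ over the line when $\rho(p)=i$.
{\small
$$\begin{array}{c|c|l|l|c|l}
T&r&e_r^h&\text{range}&i&\sum F(e_r^h)\\ \hline
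T(p)&0&e_0&\text{all}&0&p^3\\
&1&(0;0,0,p;y_1)&y_1\ne0&0&p^2\alpha\\
&&&y_1=0&1&p^2z\\
&2&(p^2,\ pY,\ \det Y)&\rank_pY=2&0&p(p-1)\alpha+p\beta\\
&&&\rank_pY=1&1&(p+1)\alpha z\\
&&&Y=0&2&z^2\\ \hline
T_1(p^2)&0&e_0&\text{all}&0&(p+1)p^3\\
&1&(0;1,0,0;0)&G\ne I&1&p^4\\
&&(0;0,0,p^2;y_1)&G=I,\ p\nmid y_1&0&p^2\alpha\\
&&&G=I,\ p\,\|\,y_1&0&p\alpha z\\
&&&G=I,\ y_1=0&1&pz^2\\
&2&(p^2;y_1,py_2,0;-y_2^2)&p\nmid y_1&1&(p+1)p^2\alpha\\
&&&p|y_1,\ y_2\ne0&0&(p+1)p\beta\\
&&&p\,\|\,y_1,\ y_2=0&1&(p+1)\alpha z\\
&&&Y=0&2&(p+1)z^2
\end{array}$$
}
In all but two lines the summand depends on at most one $y_\nu$, and the sum is immediate. For $\rank_pY=1$, write $Y\equiv s\,u\,\tp u$, where $s\in\F_p^\times$ and $u$ runs over generators of the $p+1$ lines in $\F_p^2$. For $\rank_pY=2$, the sum is $\sum_Y\overline\chi_p(y_1y_3-y_2^2)$. Summing first over $y_3$, the terms with $y_1\ne0$ give $p(p-1)\alpha$, and those with $y_1=0$ give $p\beta$.

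Collecting lines, we find that $\sum_hF(e_r^h)$ is $U_{ir}$ for $T(p)$ and $W_{ir}$ for $T_1(p^2)$. If $\rho_r$ is not admissible, then $r=1\ne i$ and $\alpha=0$, so this entry vanishes. By Lemma 3.2, $\phi_\rho|T$ therefore agrees with the asserted combination of the $\phi_{\rho_r}$ at every $x_\sigma$, and hence everywhere.
\end{proof}

We can now prove the main theorem.

\begin{thm}[Walling]
The space $\Eis_k^{(2)}(\lev,\chi)$ has a basis $\{\widetilde\E_\rho\}$, indexed by the partitions $\rho=(\lev_0,\lev_1,\lev_2)$ with $\chi_{\lev_1}^2=1$, such that $\widetilde\E_\rho|T(p)=\lambda(p)\widetilde\E_\rho$ and $\widetilde\E_\rho|T_1(p^2)=\lambda_1(p^2)\widetilde\E_\rho$ for every prime $p$. For $p\nmid\lev$,
\begin{align*}
\lambda(p)&=\big(\chi_{\lev_0\lev_1}(p)p^{k-1}+\chi_{\lev_2}(p)\big)\big(\chi_{\lev_0}(p)p^{k-2}+\chi_{\lev_1\lev_2}(p)\big),\\
\lambda_1(p^2)&=(p+1)\big(\chi_{\lev_0}(p^2)p^{2k-3}+\chi(p)p^{k-3}(p-1)+\chi_{\lev_2}(p^2)\big),
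\end{align*}
and for $p|\lev$ the eigenvalues are
$$\begin{array}{c|l|l}
&\lambda(p)&\lambda_1(p^2)\\ \hline
p|\lev_0&\chi_{\lev_1}(p)\chi_{\lev_2}(p^2)&\chi_{\lev_2}(p^2)(p+1)\\
p|\lev_1&\chi_{\lev_0\lev_2}(p)p^{k-1}&\chi_{\lev_0}(p^2)p^{2k-2}+\chi_{\lev_2}(p^2)p\\
p|\lev_2&\chi_{\lev_0}(p^2)\chi_{\lev_1}(p)p^{2k-3}&\chi_{\lev_0}(p^2)(p+1)p^{2k-3}.
\end{array}$$
\end{thm}

\begin{proof}
Group the admissible partitions into classes according to the characters $\chi_{\lev_1}$ and $\chi_{\lev_2}^2$ of $(\Z/\lev\Z)^\times$. For each operator, $z$ and $\eta$ are constant on a class. A class is described by independent conditions $\rho(p)\in J_p$ for $p|\lev$, where $J_p$ is
$$\{0,1,2\}\ \text{if $\chi_p=1$;}\qquad\{0,2\}\text{ or }\{1\}\ \text{if $\chi_p$ has order 2;}\qquad\{0\}\text{ or }\{2\}\ \text{otherwise.}$$
So the span of the $\E_\rho$ in a class is $\bigotimes_{p|\lev}\C^{J_p}$. On this span the operators at $p\nmid\lev$ are scalars, by Proposition 3.3. For $p|\lev$, the values of $\alpha$ and $\beta$ show that $U$ and $W$ preserve the space of row vectors $\C^{J_p}\subset\C^3$. By Proposition 3.4, the operators at $p$ act on this factor alone, as $\omega_1\omega_2^2p^{-3}U$ and $\omega_2^2p^{-3}W$.

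Since $\alpha^2=(p-1)\alpha$, we have
$$W=(p+1)U+p\begin{pmatrix}\alpha\\z-p\\0\end{pmatrix}\begin{pmatrix}0&z-p^2&-(p+1)\alpha\end{pmatrix}.$$
The column and the row here are right and left eigenvectors of $U$, both with eigenvalue $p^2z$. Hence $W$ commutes with $U$. The diagonal entries of $U$ have distinct absolute values $p^3,p^{k+2},p^{2k}$. So $\C^{J_p}$ has a basis of left eigenvectors $u_{p,i}$ of $U$, $i\in J_p$, where the first non-zero entry of $u_{p,i}$ is a 1 in position $i$. These are also eigenvectors of $W$, and by triangularity the eigenvalues are $U_{ii}$ and $W_{ii}$.

Thus the forms $\widetilde\E_\rho=\bigotimes_{p|\lev}u_{p,\rho(p)}$ are a basis of simultaneous eigenforms. For $p|\lev_i$ we have $\lambda(p)=\omega_1\omega_2^2p^{-3}U_{ii}$ and $\lambda_1(p^2)=\omega_2^2p^{-3}W_{ii}$. For $p\nmid\lev$, Proposition 3.3 gives
$$\lambda(p)=\omega_1\omega_2^2\Big(1+\frac zp\Big)\Big(1+\frac z{p^2}\Big),\qquad
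\lambda_1(p^2)=\omega_2^2(p+1)\Big(1+\frac{(p-1)z+z^2}{p^3}\Big).$$
Substituting $z=\omega_0\omega_1\overline\omega_2p^k$ gives the stated values.
\end{proof}

The Hecke relations of \cite[Theorem 3.12]{W1} come from the same matrices. For $p|\lev$, let $z_p=\chi_{\lev/p}(p)p^k$. If $\chi_p=1$, set
\begin{align*}
S_1(p)&=\frac{p^2\,T_1(p^2)-p(p+1)\,T(p)-p(p^2-1)}{(p-1)(z_p-1)},\\
S_2(p)&=\frac{p(z_p+p)\,T(p)-p^2\,T_1(p^2)-p(z_p-p^2)}{(p-1)(z_p-1)}.
\end{align*}
If $\chi_p$ has order 2, set $S_2(p)=\chi_p(-1)\,p^2\,(T(p)-1)/(p-1)$.

\begin{thm}[Walling]
If $\chi_{\lev_1}=1$ and $\chi_{\lev_2}^2=1$, then
$$\E_{(\lev_0,\lev_1,\lev_2)}=\E_{(\lev,1,1)}\Big|\prod_{p|\lev_1}S_1(p)\prod_{p|\lev_2}S_2(p).$$
In particular, when $\chi=1$, these images of $\E_{(\lev,1,1)}$ form a basis of $\Eis_k^{(2)}(\lev,1)$.
\end{thm}

\begin{proof}
These partitions form the class of $(\lev,1,1)$, on which $\eta=1$ and $z=z_p$. So $T(p)$ and $T_1(p^2)$ act on the factor $\C^{J_p}$ as $p^{-3}U$ and $p^{-3}W$. Substituting the top rows of these matrices, we see that $S_1(p)$ sends $(1,0,0)$ to $(0,1,0)$, and $S_2(p)$ sends it to $(0,0,1)$.
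\end{proof}

\smallskip\noindent{\bf Remarks.}
(1) For $p|\lev_1$, the statement of \cite[Theorem 3.11]{W1} on arXiv has $p^{2k-3}$ in $\lambda_1(p^2)$ where we have $p^{2k-2}$. That is a misprint: Proposition 3.9 of \cite{W1}, from which the eigenvalue is taken, has $p^{2k-2}$, as does its restatement for trivial character in \cite[\S2]{D1}.

(2) The eigenbasis is explicit. Solving $uU=U_{ii}u$ gives $u_{p,2}=(0,0,1)$ and
\begin{align*}
u_{p,1}&=\Big(0,\ 1,\ -\frac{(p+1)\alpha}{z-p^2}\Big),\\
u_{p,0}&=\Big(1,\ -\frac{\alpha}{z-p},\ \frac{\alpha^2(z+p^2)-p\beta(z-p)}{(z-p)(z^2-p^3)}\Big).
\end{align*}
The three fractions, in order, are the coefficients $c_\rho(p)$, $a_\rho(p)$, $b_\rho(p)$ of \cite{W1}.

\end{document}
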